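\documentclass[11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\stab}{\mathrm{STAB}}
\newcommand{\qstab}{\mathrm{QSTAB}}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}

\title{Extended formulations from communication\\ protocols: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aprile and Faenza proved that the tree of a deterministic protocol, together
with an extended formulation at each leaf, can be turned in linear time into an
extended formulation for the whole polytope. Their proof is a recursion on
pairs of polytopes based on Balas' theorem. We give a shorter, self-contained
proof, in which the formulation is written down at once and checked through a
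single linear identity. We also obtain a short derivation of their
quasipolynomial-time formulation for the stable set polytope of perfect graphs,
and show that the same identity applies to unambiguous protocols.
\end{abstract}

\section{Introduction}\label{sec:intro}

An extended formulation describes a polytope as the projection of the solution
set of a linear system, which may have far fewer inequalities than the polytope
has facets. To use such a system for optimization, one must also be able to
write it down quickly.

This is a real issue for formulations that come from communication protocols.
Yannakakis~\cite{Yan} showed that a deterministic protocol computing the slack
matrix of a polytope with $c$ bits yields a formulation with at most $2^c$
inequalities. His system, however, has an equation for every row of the slack
matrix, and there are often exponentially many rows. Aprile and
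Faenza~\cite[Theorem~5]{AF} showed how to avoid listing the rows when the
protocol tree and a formulation for each leaf are available. Their main
application is an $n^{O(\log n)}$-time construction for the stable set polytope
of an $n$-vertex perfect graph. More recently, the theorem was used to
approximate Gomory closures of packing problems~\cite{EFRW}.

The proof in~\cite{AF}, which is the only one we know of, attaches a pair of
polytopes to every node of the tree. Going up from the leaves, it takes
intersections at Alice's nodes and convex hulls of unions at Bob's nodes. Each
convex hull is formulated through Balas' theorem~\cite{Bal}, and the growth of
the resulting systems is bounded recursively. Fiorini, Huynh and
Weltge~\cite{FHW} had earlier used a recursion of this kind on Boolean formulas.

\smallskip

\noindent{\bf Our results.} We prove the theorem of Aprile and Faenza without
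Balas' theorem or any other external result (Theorem~\ref{thm:main}). No
polytope or formulation is built at the inner nodes. These contribute only
equations with coefficients $0,\pm1$, which force the vectors at the leaves
meeting any given row to add up to $(x,1)$. Correctness follows from this
identity, and the size and the running time are read off the system. The proof
needs neither the bounds on the variables nor the monochromatic, non-empty
rectangles assumed in~\cite{AF}. This freedom shortens the application to
stable sets (Theorem~\ref{thm:stab}). Since the identity does not mention the
tree, it also applies to arbitrary partitions into rectangles
(Theorem~\ref{thm:unamb}).

Our contribution is the argument: unfolding the recursion of~\cite{AF} would
lead to essentially the system that we write. The homogenized copies of the
variables go back to Balas~\cite{Bal}. Such copies are tied by similar equations
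in nested disjunctive programs~\cite{PG} and in graphs of convex
sets~\cite{MUPT}, and the scalar part of our system is the sequence form of
Bob's strategies~\cite{vS}. The idea of following one inequality down the tree
appears in~\cite{FHW}.

\section{Preliminaries}\label{sec:prelim}

{\bf Extended formulations.} Throughout the paper, $I$ and $J$ are finite
non-empty sets, $d\geq1$, and
\[
P=\conv\{p_j: j\in J\}\ \subseteq\ Q=\{x\in K: a_ix\leq b_i\ \ \forall\, i\in I\},
\]
where $K\subseteq\R^d$ is a polyhedron. In~\cite{AF}, $K$ is a box. The
\emph{slack matrix} of $(P,Q)$ has entry $b_i-a_ip_j$ in row $i$ and column $j$.

An \emph{extended formulation} for $(P,Q)$ is a linear system $T$ of the form
$Ex+Fy\leq g$, some rows of which may be equations, whose projection onto the
$x$ variables contains $P$ and is contained in $Q$. (Other projection maps are
covered by including their equations in $T$.) The \emph{size} $\sigma(T)$ is the
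number of inequalities of $T$, not counting equations. We denote by
$\sigma_+(T)$ its total encoding length, including the variables, so that
$\sigma_+(T)\geq d$. Systems are stored as lists of non-zero coefficients, and
an index has unit cost.

\medskip

\noindent{\bf Communication protocols.} In a \emph{deterministic protocol},
Alice holds a row $i\in I$, Bob holds a column $j\in J$, and they exchange bits;
see~\cite{KN}. The protocol is a tree $\tau$ with root $\rho$ and leaf set
$\calL$. Each inner node $v$ belongs to the player who speaks there and has two
children $v0,v1$ (nodes with one child carry no information and are
suppressed). The inputs that reach $v$ form a \emph{rectangle} $I_v\times J_v$,
where $I_\rho=I$, $J_\rho=J$, and:
\begin{itemize}
\item at a node of Alice, $I_{v0},I_{v1}$ partition $I_v$, while $J_{v0}=J_{v1}=J_v$;
\item at a node of Bob, $J_{v0},J_{v1}$ partition $J_v$, while $I_{v0}=I_{v1}=I_v$.
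\end{itemize}
We allow empty parts. The protocol \emph{computes} the slack matrix if the latter
is constant on the rectangle of every leaf. For a leaf $v$ we let
\[
P_v=\conv\{p_j: j\in J_v\},\qquad Q_v=\{x\in K: a_ix\leq b_i\ \ \forall\, i\in I_v\}.
\]

\medskip

\noindent{\bf Stable set polytope.} For a graph $G=(V,E)$, $\stab(G)$ is the
convex hull of the characteristic vectors of its stable sets, and $\qstab(G)$ is
the set of $x\in[0,1]^V$ with $x(C):=\sum_{w\in C}x_w\leq1$ for every clique
$C$. The two polytopes coincide when $G$ is perfect~\cite{Chv}. We write $N(u)$
for the set of neighbours of $u$.

\section{A direct approach}\label{sec:main}

We first explain the idea. Yannakakis' equation for row $i$ writes the number
$b_i-a_ix$ as a sum over the leaves that meet row $i$. We write the vector
$(x,1)$ itself as a sum over these leaves. The resulting equations no longer
involve $a_i$ or $b_i$, and naming their partial sums, one per node, imposes all
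of them at once.

The only geometric fact we need is the following standard one.

\begin{obs}\label{obs:hom}
Suppose that $Ex+Fy\leq g$ is feasible and implies $\alpha x\leq\beta$. Then the
system $Ex+Fy\leq\lambda g$, $\lambda\geq0$ implies $\alpha x\leq\beta\lambda$.
\end{obs}

\begin{proof}
Let $(\bar x,\bar y)$ solve the first system and $(x,y,\lambda)$ the second. For
$\varepsilon>0$, the point
$(x+\varepsilon\bar x,\,y+\varepsilon\bar y)/(\lambda+\varepsilon)$ solves the
first, so $\alpha x+\varepsilon\alpha\bar x\leq\beta(\lambda+\varepsilon)$. Let
$\varepsilon\to0$.
\end{proof}

We can now state and prove the main theorem. The rows, the columns and the
rectangles are not part of its input.

\begin{thm}\label{thm:main}
Suppose we are given the tree $\tau$ of a deterministic protocol on $I\times J$,
the owner of each inner node, and, for each leaf $v$, a feasible extended
formulation $T_v$ for $(P_v,Q_v)$. Then an extended formulation for $(P,Q)$ of
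size $\sum_{v\in\calL}(\sigma(T_v)+1)$ can be constructed in time
$O\big(\sum_{v\in\calL}\sigma_+(T_v)\big)$.
\end{thm}

\begin{proof}
Let $T_v$ be $E_vx+F_vy\leq g_v$. Introduce variables
$z_v=(x_v,\lambda_v)\in\R^d\times\R$ for each node $v$ and $y_v$ for each leaf
$v$, and output
\begin{subequations}\label{eq:ef}
\begin{align}
&z_\rho=(x,1),\label{eq:root}\\
&z_v=z_{v0}=z_{v1} &&\text{for each node $v$ of Alice},\label{eq:alice}\\
&z_v=z_{v0}+z_{v1} &&\text{for each node $v$ of Bob},\label{eq:bob}\\
&E_vx_v+F_vy_v\leq\lambda_vg_v,\quad\lambda_v\geq0 &&\text{for each leaf $v$},\label{eq:leaf}
\end{align}
\end{subequations}
where equations of $T_v$ remain equations in~\eqref{eq:leaf}. We have copied each
$T_v$ once, added one inequality per leaf, and written $O(d)$ symbols for each of
the $2|\calL|-1$ nodes. As $\sigma_+(T_v)\geq d$, the size and the time are as
claimed.

\smallskip

\emph{The projection contains $P$.} Fix a column $j$. Set $z_v=(p_j,1)$ if
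$j\in J_v$, and $z_v=0$ otherwise. A column of a node passes to both children if
the node is Alice's and to exactly one if it is Bob's, so
\eqref{eq:root}--\eqref{eq:bob} hold with $x=p_j$. To satisfy~\eqref{eq:leaf},
choose $y_v$ so that $(p_j,y_v)$ solves $T_v$ if $j\in J_v$, and $y_v=0$
otherwise. Thus the projection, a convex set, contains every $p_j$.

\smallskip

\emph{The projection is contained in $Q$.} Fix a solution of~\eqref{eq:ef} and a
row $i$, and let $\calL_i=\{v\in\calL: i\in I_v\}$. If $v$ is an inner node with
$i\in I_v$, then $z_v$ is the sum of the $z_w$ over the children $w$ with
$i\in I_w$: there is one such child in~\eqref{eq:alice}, and there are two
in~\eqref{eq:bob}. Substituting from the root down, we get
\begin{equation}\label{eq:row}
(x,1)=\sum_{v\in\calL_i}(x_v,\lambda_v).
\end{equation}
Let $\alpha x\leq\beta$ be either $a_ix\leq b_i$ or an inequality of $K$. It is
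implied by $T_v$ for every $v\in\calL_i$, so~\eqref{eq:row} and
Observation~\ref{obs:hom} give
\[
\alpha x=\sum_{v\in\calL_i}\alpha x_v\leq\sum_{v\in\calL_i}\beta\lambda_v=\beta.\qedhere
\]
\end{proof}

Theorem~5 of~\cite{AF} is the special case in which $K$ is a box and the
protocol computes the slack matrix with non-empty rectangles; there, $T_v$ is
feasible because $P_v\neq\emptyset$. We comment on two conventions.

First, the size is stated in~\cite{AF} as linear in $\sum_v\sigma(T_v)$. Ours is
at most twice this sum, provided that a system without inequalities is counted as
having size one. The statement in~\cite{AF} must be read in this way too: if
$P=Q=[0,1]$ and both players reveal their inputs, every $T_v$ can be a single
equation, while $P$ needs two inequalities.

Second, extensions are required to be bounded in~\cite{AF}. If every $T_v$ is
bounded, then so is~\eqref{eq:ef}. Indeed, the $\lambda_v$ are non-negative and do
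not increase down the tree, so they lie in $[0,1]$. The point used in the proof
of Observation~\ref{obs:hom}, with $\varepsilon=1$, then bounds $(x_v,y_v)$ at
each leaf, and the other variables are sums of leaf variables.

\subsection{Applications}

\noindent{\bf Yannakakis' bound.} Let $K=\R^d$, and suppose that a protocol of
height $c$ with non-empty rectangles computes the slack matrix, with value
$\Lambda_v\geq0$ at leaf $v$. The affine space
$\{x: a_ix=b_i-\Lambda_v\ \forall\,i\in I_v\}$ lies between $P_v$ and $Q_v$. If we
are given equations for it, we can take them as $T_v$. Then~\eqref{eq:ef} has only
$|\calL|\leq2^c$ inequalities, which is the bound of~\cite{Yan}. The same spaces
are used in~\cite[Lemma~6]{AF}, where they are intersected with a box at the cost
of $2d$ inequalities per leaf.

\medskip

\noindent{\bf $(\stab(G),\qstab(G))$.} The next result is proved in~\cite{AF} with
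bounds $n^{O(\log n)}$, once by reconstructing the rectangles of Yannakakis'
protocol and once through graph decompositions and polarity. We use Yannakakis'
distinction between low and high degree~\cite{Yan}, one vertex at a time. Since
our rectangles may be empty and need not be monochromatic, we never have to
determine them.

\begin{thm}\label{thm:stab}
Let $G=(V,E)$ be a graph on $n\geq2$ vertices, and let $h=\lceil\log_2n\rceil$.
An extended formulation for $(\stab(G),\qstab(G))$ of size at most $(2n+1)n^h$
can be constructed in time $O(n^{h+1})$. If $G$ is perfect, its projection is
$\stab(G)$.
\end{thm}

\begin{proof}
Let $K=[0,1]^V$. Alice holds a clique $C$ and Bob a stable set $S$. They maintain
public sets $X\supseteq C$ and $Y\supseteq S$, both initially $V$, and stop when
$k:=|X\cap Y|\leq1$. While $k\geq2$, let $u$ be the first vertex of $X\cap Y$.
\begin{itemize}
\item If $u$ has at most $(k-1)/2$ neighbours in $X\cap Y$, Alice says whether
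$u\in C$. If so, all vertices other than $u$ and its neighbours are removed from
$X$. If not, $u$ is removed from $X$.
\item Otherwise, Bob says whether $u\in S$. If so, $N(u)$ is removed from $Y$. If
not, $u$ is removed from $Y$.
\end{itemize}
A ``no'' lowers $k$ by one, and a ``yes'' lowers it to at most
$\lceil k/2\rceil<k$. Hence a path from the root to a leaf has at most $n-1$
answers, at most $h$ of which are ``yes''. Their positions determine the leaf, so
there are at most $n^h$ leaves. We generate the tree from the root by trying both
answers, in time $O(n)$ per node.

At a leaf $v$ with sets $X,Y$, let $T_v$ be the feasible system
\[
0\leq x\leq1,\qquad x_w=0\quad\forall\,w\in V\setminus Y.
\]
Stable sets in $J_v$ are contained in $Y$, so their characteristic vectors
satisfy $T_v$. A clique $C\in I_v$ is contained in $X$, so $T_v$ implies
$x(C)\leq|X\cap Y|\leq1$. Theorem~\ref{thm:main} now applies, with
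$\sigma(T_v)=2n$ and $\sigma_+(T_v)=O(n)$.
\end{proof}

\section{Extended formulations from unambiguous protocols}

The tree served only to impose~\eqref{eq:row} with few equations, and linear
algebra can play the same role. An \emph{unambiguous non-deterministic protocol}
gives a partition $\calR$ of $I\times J$ into $t$ non-empty rectangles
$R=I_R\times J_R$. Define $P_R,Q_R$ as for leaves, and let
$\chi_i\in\{0,1\}^{\calR}$ indicate the rectangles $R$ with $i\in I_R$. The
treatment of such protocols in~\cite{AF} starts from the intersection graphs of
the rectangles and incurs a factor $t^{O(\log t)}$. The following statement
avoids that factor but assumes a different input, so the two are not comparable.

\begin{thm}\label{thm:unamb}
Suppose we are given a basis $\{\chi_k:k\in B\}$, with $B\subseteq I$, of the span
of $\{\chi_i:i\in I\}$, and an extended formulation $T_R$ for each $(P_R,Q_R)$.
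Then an extended formulation for $(P,Q)$ of size $\sum_{R}(\sigma(T_R)+1)$ can be
constructed in time $O\big(dt^2+\sum_R\sigma_+(T_R)\big)$.
\end{thm}

\begin{proof}
Write~\eqref{eq:leaf} for each $R\in\calR$, let $z_R=(x_R,\lambda_R)$, and add the
at most $t$ vector equations $\sum_R\chi_k(R)z_R=(x,1)$, $k\in B$. A column $j$
gives a solution as in the proof of Theorem~\ref{thm:main}, because each entry
$(k,j)$ lies in exactly one rectangle. Conversely, for a row $i$, write
$\chi_i=\sum_{k\in B}\mu_k\chi_k$. Summing the coordinates $R$ with $j\in J_R$,
for one fixed column $j$, gives $1=\sum_k\mu_k$. Hence every solution satisfies
$\sum_R\chi_i(R)z_R=(x,1)$. This is~\eqref{eq:row}, and $x\in Q$ follows from
Observation~\ref{obs:hom} as before.
\end{proof}

\end{document}
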